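\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\paragraf}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}

\centerline{\bf Hirzebruch's inequality and the number of regions}
\centerline{\bf for arrangements of pseudolines}

\medskip
{\small
Let $t_i$ count the $i$-fold points of an arrangement of $n$ pseudolines in the real projective plane. We prove that $t_n=t_{n-1}=t_{n-2}=0$ implies
\[
t_2+\frac34t_3\ge n+\sum_{i\ge5}(2i-9)t_i
\qquad\text{and}\qquad
t_2+t_3\ge 7+\sum_{i\ge4}(2i-7)t_i .
\]
The first inequality is Hirzebruch's, previously known for straight lines. The second sharpens Shnurnikov's combinatorial analogue of it. The main tool is a new family of inequalities, obtained from circle packings and attained by the reflection arrangements $A_3,B_3,H_3$. The family also shows that there are more than $n^2/5$ regions if no point lies on more than $0.72n$ pseudolines. This improves the known bound $n^2/6$ even for straight lines.

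}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A {\it pseudoline} is a smooth simple closed non-contractible curve in $\RP^2$.

\begin{definition}
An {\it arrangement} is a set of $n\ge3$ pseudolines without a point common to all of them, in which every two pseudolines meet exactly once and transversally.
\end{definition}

An arrangement decomposes $\RP^2$ into $v$ vertices, $e$ edges and $f$ regions. Each region is a polygon with at least three sides, and $p_j$ denotes the number of $j$-gons. The {\it multiplicity} $i(P)$ of a vertex $P$ is the number of pseudolines through it. We write $t_i$ for the number of vertices of multiplicity $i$, and $m$ for the largest multiplicity. Two questions are studied below.
\begin{itemize}
\item Which linear inequalities do the numbers $t_i$ satisfy? (Section \ref{sec:lin}.)
\item How small can $f$ be for given $n$ and $m$? (Section \ref{sec:reg}.)
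\end{itemize}

\paragraf{Relations between $n,v,e,f,t_i$ and $p_j$}

Double counting and Euler's formula $v-e+f=1$ give
\begin{equation}\label{count}
e=\sum it_i=\frac12\sum jp_j,\qquad f=1+\sum(i-1)t_i,\qquad n(n-1)=\sum i(i-1)t_i .
\end{equation}
They also give Melchior's inequality \cite{Mel}:
\begin{equation}\label{mel}
\delta:=t_2-3-\sum_{i\ge4}(i-3)t_i=3v-e-3=2e-3f=\sum_{j\ge3}(j-3)p_j\ \ge\ 0 .
\end{equation}

More is known for straight lines, real or complex (see the survey \cite{Pok}). Hirzebruch \cite{Hir} proved
\begin{equation}\label{hir}
t_2+\frac34t_3\ge n+\sum_{i\ge5}(2i-9)t_i\qquad\text{for } m\le n-3 .
\end{equation}
Langer \cite{Lan} proved $3e\ge n(n+3)$ for $m\le 2n/3$. In Bojanowski's form \cite{Boj} this reads
\begin{equation}\label{lan}
t_2+\frac34t_3\ge n+\sum_{i\ge5}\Big(\frac{i^2}4-i\Big)t_i\qquad\text{for } m\le \frac{2n}3 .
\end{equation}
Both results came from the theory of algebraic surfaces, and \cite[p.~315]{BMP} asks for an elementary proof of (\ref{hir}). De Borbon and Panov \cite{dBP} (see also \cite{dB}) recently derived (\ref{lan}) by putting the normal vectors of the lines into a balanced position. All these proofs need the lines to be given by linear equations. Aceto and Golla \cite{AG} obtained inequalities of a similar shape for topological arrangements, under extra assumptions on the multiplicities.

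For pseudolines, Shnurnikov \cite{Sh12,Sh16} found the analogue
\begin{equation}\label{shn}
t_2+\frac32t_3\ge 8+\sum_{i\ge4}\Big(2i-\frac{15}2\Big)t_i\qquad\text{for } m\le n-3 ,
\end{equation}
whose constant term does not grow with $n$. Theorem \ref{th:local} sharpens (\ref{shn}). Theorem \ref{th:sphere} gives inequalities of a new kind, which do not follow from (\ref{mel})--(\ref{shn}). Combining the two, we prove in Theorem \ref{th:hir} that (\ref{hir}) itself holds for pseudolines.

\paragraf{Bounds for the number of regions}

The $m$ pseudolines through a vertex of largest multiplicity form $m$ regions, and each further pseudoline adds at least $m$. This is Arnold's bound \cite{Arn}
\begin{equation}\label{arn}
f\ge m(n-m+1).
\end{equation}
From (\ref{mel}) and (\ref{shn}), Shnurnikov \cite{Sh12} derived lower bounds for $f$ with leading terms $\frac{2}{m+3}n^2$ and, for $12\le m\le n-3$, $\frac{3m-8.5}{m^2+3m-15}n^2$. These coefficients tend to zero as $m$ grows. For straight lines with $m\le2n/3$, Annor and Payne \cite{AP} deduced from (\ref{lan}) that
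\begin{equation}\label{ap}
f\ge\frac{(m+2)n^2+(3m-6)n}{6m}+1\ge\frac{n^2}6 .
\end{equation}
Theorem \ref{th:reg} gives $f>n^2/5$ for all arrangements of pseudolines with $m\le0.72n$. It also improves the coefficient of $n^2$ in these bounds for every fixed $m\ge6$.

\section{Inequalities linear in $t_i$}\label{sec:lin}

The test cases are the reflection arrangements, cut out by the mirror planes of the tetrahedron, the cube and the icosahedron. Their vectors $(n;t_2,t_3,t_4,t_5)$ are
\[
A_3:\ (6;3,4,0,0),\qquad B_3:\ (9;6,4,3,0),\qquad H_3:\ (15;15,10,0,6).
\]
All three give equality in Theorems \ref{th:local} and \ref{th:sphere}, and the first two give equality in Theorem \ref{th:hir}. Inequality (\ref{shn}) is strict for each of them.

\paragraf{A sharper form of Shnurnikov's inequality}

Call an edge {\it simple} if both its ends are double points. The two observations in the next lemma are Shnurnikov's \cite{Sh12}.

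\begin{lemma}\label{lem:simple}
Let $m\le n-3$.

{\rm(a)} A simple edge does not separate two triangles.

{\rm(b)} If all vertices of a quadrilateral region are double points, then at most two of its sides border on triangles.
\end{lemma}

\begin{proof}
(a) Suppose that a simple edge $AB$ separates two triangles. Let $a$ and $b$ be the pseudolines crossing it at $A$ and $B$. The third vertex of both triangles is $X=a\cap b$. So $A$ and $X$ are the only vertices on $a$, and $i(X)=n-1$, a contradiction.

(b) Otherwise two opposite sides $AB$ and $CD$ of the region $ABCD$ border on triangles. The third vertex of both is the common point $X$ of the pseudolines $AD$ and $BC$. So $A,D,X$ are the only vertices on $AD$, and $i(X)=n-2$, a contradiction.
\end{proof}

\begin{theorem}\label{th:local}
For an arrangement of pseudolines with $m\le n-3$,
\[
\sigma:=t_2+t_3-7-\sum_{i\ge4}(2i-7)t_i\ \ge\ 0 .
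\]
Moreover, $\sigma>0$ if $\delta=1$.
\end{theorem}

\begin{proof}
Give the charge $5j-14-d$ to each region with $j$ sides and $d$ double vertices. The total charge is
\[
10e-14f-4t_2=2(7v-2e-2t_2-7)=2\sigma .
\]
Let each region with $j\ge4$ pass one unit across each of its simple edges that borders on a triangle.

A triangle with $d=0,1,2,3$ has $0,0,1,3$ simple edges respectively. By Lemma \ref{lem:simple}(a) its final charge is $1,0,0,1$. A region with $j\ge5$ keeps at least $5j-14-2j\ge1$. A quadrilateral with $d\le3$ has at most two simple edges and keeps at least $1$. A quadrilateral with $d=4$ keeps at least $0$, by Lemma \ref{lem:simple}(b). Hence $\sigma\ge0$.

If $\delta=1$, then one region is a quadrilateral and all the others are triangles. By Lemma \ref{lem:simple}(b) the quadrilateral has $d\le3$, so $\sigma>0$.
\end{proof}

The left side of (\ref{shn}) exceeds the right side by $\sigma-1+\frac12\sum_{i\ge3}t_i$. So Theorem \ref{th:local} implies (\ref{shn}) once there are two vertices of multiplicity at least three, and it is strictly stronger once there are three. Its case $\delta=0$ is due to Geis \cite[Corollary 1]{Gei}.

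\paragraf{Inequalities from circle packings}

We redraw the arrangement on the round sphere and compare length with area. Circle packings are used in this way in the geometric proof of the planar separator theorem \cite{MTTV}. Here the lower bound for length comes from the non-contractibility of the pseudolines.

Lift the arrangement to the double cover $S^2\to\RP^2$. The result is a plane graph $G$ with a fixed-point-free involution $P\mapsto-P$. Each pseudoline contains at least two vertices, so it lifts to a cycle of length at least four. Any two of these cycles meet in exactly one pair $\pm P$.

\begin{lemma}\label{lem:conn}
The graph $G$ is simple and $3$-connected.
\end{lemma}

\begin{proof}
No edge joins $P$ to $\pm P$, and two vertices $P$ and $Q\ne\pm P$ lie together on at most one of the cycles. So $G$ is simple. Now delete two vertices $P$ and $Q$.

Let $Q\neq-P$. Every vertex lies on a cycle that does not contain both $P$ and $Q$. Each such cycle stays connected, and any two of them still share a vertex.

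Let $Q=-P$. Some cycle $C$ avoids $\pm P$. Any other cycle either stays whole and meets $C$, or splits into two opposite arcs, each of which meets $C$.

In both cases the remaining graph is connected.
\end{proof}

We use the following form of the Koebe--Andreev--Thurston circle packing theorem (see \cite{Sch}, \cite{Spr} and \cite[notes to Lecture 4]{Zie}).

\medskip\noindent
{\bf The canonical polytope theorem.} {\it Every simple $3$-connected planar graph is the graph of a convex polytope in $\R^3$ whose edges are tangent to the unit sphere, with the barycentre of the points of tangency at the origin. Every automorphism of the graph is induced by an orthogonal map preserving this polytope.}

\medskip
For $i\ge2$ and $0\le r\le\pi/2$ put
\[
S_i(r)=2\pi-4i\arcsin\Big(\cos r\,\sin\frac{\pi}{2i}\Big).
\]
This is the area of the regular spherical $2i$-gon with inradius $r$.

\begin{lemma}[on radii]\label{lem:radii}
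The vertices $P$ of any arrangement can be given numbers $r_P\in(0,\pi/2)$ such that
\begin{equation}\label{radii}
\sum_P i(P)\,r_P\ge\frac{\pi n}2,\qquad\qquad \sum_P S_{i(P)}(r_P)\le2\pi .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} By Lemma \ref{lem:conn} the dual graph of $G$ is simple and $3$-connected. Let $\Pi$ be its canonical polytope. A vertex $P$ of $G$ corresponds to a face $F_P$ of $\Pi$ with $2i(P)$ sides, and adjacent vertices correspond to adjacent faces. No supporting plane of $\Pi$ contains all the points of tangency, so the origin is interior to $\Pi$.

The covering involution induces an orthogonal involution of $\Pi$ that maps no vertex, edge or face to itself. If it had the eigenvalue $1$, it would fix a boundary point of $\Pi$, and hence the cell containing that point. So it is $-\mathrm{Id}$, and $F_{-P}=-F_P$.

The plane of $F_P$ meets the unit sphere in the circle inscribed in $F_P$. Let $z_P$ be the outer unit normal of $F_P$. The circle has spherical centre $z_P$ and a spherical radius $r_P\in(0,\pi/2)$. We have $z_{-P}=-z_P$ and $r_{-P}=r_P$, so $r_P$ is defined for the vertices of the arrangement.

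{\it Step 2.} If $P$ and $Q$ are adjacent in $G$, their circles have a common point. Hence the spherical distance from $z_P$ to $z_Q$ is at most $r_P+r_Q$. One circuit of a pseudoline $l$ lifts to a path in $G$ from some vertex $P$ to $-P$. The distance from $z_P$ to $-z_P$ is $\pi$, so $2\sum_{Q\in l}r_Q\ge\pi$. Summing over $l$ gives the first inequality.

{\it Step 3.} Let $i=i(P)$. The central projection of $F_P$ to the sphere is a $2i$-gon circumscribed about a circle of radius $r=r_P$. Join $z_P$ to its vertices and to the points of tangency. This cuts it into $4i$ right triangles. Each has a leg $r$ and an angle $\theta\in(0,\pi/2)$ at $z_P$, and these angles add up to $2\pi$.

The third angle of such a triangle is $\arccos(\cos r\sin\theta)$, so its area is $\theta-\arcsin(\cos r\sin\theta)$. This is a convex function of $\theta$, because
\[
\frac{d}{d\theta}\arcsin(\cos r\sin\theta)=\Big(1-\frac{\sin^2r}{1-\cos^2r\sin^2\theta}\Big)^{1/2}
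\]
decreases on $(0,\pi/2)$. By Jensen's inequality the $2i$-gon has area at least $S_i(r)$. (This extremal property of regular polygons is classical.) The projected faces tile the sphere, whose area is $4\pi$, and each vertex of the arrangement accounts for two of them. This gives the second inequality.
\end{proof}

For $0\le u\le\sin\frac\pi{2i}$ and $0<s\le\sin\frac\pi{2i}$ define
\[
\rho_i(u)=\arcsin\Big(\frac{u}{\sqrt{1-u^2}}\cot\frac{\pi}{2i}\Big),\qquad\qquad
h_i(s)=\frac{8i}{\pi s^2}\int_0^s\rho_i(u)\,du .
\]

\begin{theorem}\label{th:sphere}
For every arrangement of $n$ pseudolines and every $s$ with $0<s\le\sin\frac{\pi}{2m}$,
\[
\sum_{i=2}^m h_i(s)\,t_i\ \ge\ n^2-\Big(n-\frac2s\Big)^2 .
\]
Equality holds for $A_3$, $B_3$ and $H_3$ when $s$ is the sine of the inradius of a region.
\end{theorem}

\begin{proof}
The function
\[
\frac{S_i'(r)}{4i}=\frac{\sin\frac\pi{2i}\,\sin r}{\sqrt{1-\sin^2\frac\pi{2i}\,\cos^2r}}
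\]
increases from $0$ to $\sin\frac\pi{2i}$ on $[0,\pi/2]$, and its inverse is $\rho_i$. Since $S_i(0)=0$, Young's inequality gives $sr\le S_i(r)/(4i)+\int_0^s\rho_i$. That is,
\begin{equation}\label{young}
s\,i\,r\le\frac14S_i(r)+\frac{\pi s^2}{8}h_i(s),
\end{equation}
with equality for $r=\rho_i(s)$. Sum this over the vertices, taking $r=r_P$. By (\ref{radii}),
\[
\frac{\pi ns}2\le\frac\pi2+\frac{\pi s^2}8\sum_i h_i(s)t_i ,
\]
which is the required inequality.

In each of the three reflection arrangements the regions are congruent spherical triangles, with angle $\pi/i$ at a vertex of multiplicity $i$. Let $w$ be their inradius. Let $r_P$ be the distance from $P$ to the points where the incircles of the regions at $P$ touch the edges at $P$. Then $\tan w=\sin r_P\tan\frac{\pi}{2i(P)}$, that is, $r_P=\rho_{i(P)}(\sin w)$. An edge $PQ$ has length $r_P+r_Q$, and a line has length $\pi$. The incentres of the regions at $P$ span a regular $2i(P)$-gon with inradius $r_P$, and these polygons tile $\RP^2$. So (\ref{radii}) and (\ref{young}) are equalities for $s=\sin w$.
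\end{proof}

We shall use only $s=2/n$. From now on $x=1/n^2$ and $g_i=h_i(2/n)-i(i-1)$.

\begin{lemma}[on the coefficients]\label{lem:coef}
Let $n\ge19$ and $2\le i\le(n+2)/3$. Then $2/n<\sin\frac\pi{2i}$ and $h_i(2/n)=a_i+\varepsilon_ix$, where
\begin{equation}\label{general}
a_i=\frac{4i}\pi\cot\frac\pi{2i}\le\frac{8i^2}{\pi^2}-\frac23,\qquad\qquad \varepsilon_i\le\frac{i^2(i^2+8)}8 .
\end{equation}
For $i\le7$ the following upper bounds hold:
\[
\begin{array}{c|cccccc}
i&2&3&4&5&6&7\\\hline
a_i-i(i-1)&0.5465&0.61596&0.2955&-0.4068&-1.4892&-2.951\\
\varepsilon_i&3.43&13.44&37.1&84.4&169.3&310
\end{array}
\]
\end{lemma}

\begin{proof}
Put $c=\cot\frac\pi{2i}$ and $b=1+c^2=\sin^{-2}\frac\pi{2i}\ge2$. The function $n\sin\frac{3\pi}{2(n+2)}$ increases with $n$, so $n\sin\frac\pi{2i}\ge19\sin\frac\pi{14}>4.227$. This proves the first claim and shows that $4bx<0.224$. The bound for $a_i$ follows from $\cot y\le1/y-y/3$.

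Next,
\[
\rho_i'(u)=\frac{c}{(1-u^2)\sqrt{1-bu^2}}=c\sum_{j\ge0}q_ju^{2j},\qquad q_j=\sum_{k=0}^j\binom{2k}{k}\Big(\frac b4\Big)^k .
\]
Integrating twice, we obtain $h_i(2/n)=a_i+\varepsilon_ix$ with
\begin{equation}\label{series}
\varepsilon_i=4a_i\sum_{j\ge1}\frac{q_j\,(4x)^{j-1}}{(j+1)(2j+1)} .
\end{equation}
The numbers $\binom{2k}k4^{-k}$ decrease, so $bq_j-q_{j+1}\ge b/2-1\ge0$. Thus each numerator in (\ref{series}) is at most $0.224$ times the previous one. Since $2q_1=c^2+3\le4i^2/\pi^2+3$, we get
\[
\varepsilon_i\le 4a_iq_1\Big(\frac16+\frac1{15}\cdot\frac{0.224}{0.776}\Big)\le0.372\cdot\frac{8i^2}{\pi^2}\Big(\frac{4i^2}{\pi^2}+3\Big)\le\frac{i^4}8+i^2 .
\]

The first row of the table is a direct evaluation. For the second row, (\ref{series}) decreases with $n$, so it suffices to take $n=19$. For $i=2,\dots,7$ the first six terms then contribute less than $3.422$, $13.412$, $37.007$, $84.348$, $169.26$, $309.98$ respectively. The geometric bound shows that the remaining terms contribute less than $0.002$.
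\end{proof}

By (\ref{count}), Theorem \ref{th:sphere} with $s=2/n$ takes the form
\begin{equation}\label{master}
\sum_{i=2}^m g_it_i\ge n\qquad\text{for } n\ge19,\quad 3m\le n+2 .
\end{equation}

\begin{remark}
Inequality (\ref{master}) is new for straight lines too. Suppose, for instance, that only the multiplicities $2$ and $12$ occur. The best that (\ref{mel})--(\ref{shn}) give is $t_2\ge n+24t_{12}$, whereas (\ref{master}) gives $t_2\ge1.8n+29t_{12}$ for large $n$.
\end{remark}

\paragraf{Hirzebruch's inequality for pseudolines}

For small $n$ we also need a standard count.

\begin{lemma}\label{lem:pack}
Choose $k$ vertices whose multiplicities add up to $I$, and let $n'$ pseudolines pass through at least one of them. Then
\[
n'\ge I-\binom k2\qquad\text{and}\qquad 3n'\ge2I-\binom k2 .
\]
If the first bound is attained, no pseudoline contains three of the chosen vertices. Every vertex that is not chosen lies on at most $k$ of the $n'$ pseudolines.
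\end{lemma}

\begin{proof}
Let $y_l\ge1$ be the number of chosen vertices on such a pseudoline $l$. Then $\sum y_l=I$ and $\sum\binom{y_l}2\le\binom k2$. Sum the inequalities $1\ge y_l-\binom{y_l}2$ and $3\ge2y_l-\binom{y_l}2$. The first of them is strict for $y_l\ge3$. The last claim holds because two vertices share at most one pseudoline.
\end{proof}

\begin{theorem}\label{th:hir}
For an arrangement of $n$ pseudolines with $m\le n-3$,
\[
t_2+\frac34t_3\ge n+\sum_{i\ge5}(2i-9)t_i .
\]
\end{theorem}

\begin{proof}
Suppose not. Then the integer $D=4n-4t_2-3t_3+4\sum_{i\ge5}(2i-9)t_i$ is at least $1$. By (\ref{count}) and the equality $e=3v-3-\delta$,
\begin{equation}\label{A}
D+\sum_{i\ge5}(i-6)^2t_i=n^2+3n-3e\equiv n^2+3n+3\delta\pmod 9 .
\end{equation}
Substituting $t_2$ from (\ref{mel}) into the definition of $D$ gives
\begin{equation}\label{B}
3t_3=4(n-3)-D-4\delta-4t_4+4\sum_{i\ge5}(i-6)t_i .
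\end{equation}
Now eliminate $t_2$ and $t_3$ from $n(n-1)=\sum i(i-1)t_i$ and from the definition of $\sigma$:
\begin{align}
6t_4+\sum_{i\ge5}(i^2+9i-54)t_i&=(n-3)(n-6)+2D+6\delta,\label{C}\\
4t_4+\sum_{i\ge5}(12-i)t_i&=4(n-6)-D-\delta-3\sigma.\label{D}
\end{align}
Subtracting six times (\ref{D}) from (\ref{C}) gives
\begin{equation}\label{E}
\sum_{i\ge7}(i-6)(i+21)t_i=(n-6)(n-27)+8D+12\delta+18\sigma+18t_4+26t_5 .
\end{equation}
Recall that $\delta$ and $\sigma$ are non-negative integers. There are four cases.

\medskip
{\it Case 1: $3m\ge n+3$.} By (\ref{mel}) and (\ref{arn}), $3e\ge\frac92f\ge\frac92m(n-m+1)$. If $m\le2n/3$, then $m(n-m+1)\ge\frac{2n}3(\frac n3+1)$. So $3e\ge n^2+3n$, contrary to (\ref{A}).

Let $m>2n/3$ and put $q=n-m$, so that $q\ge3$ and $m>2q$. If $q\ge5$, then (\ref{A}) gives
\[
-D\ge\tfrac92m(q+1)-n^2-3n+(m-6)^2=\tfrac12m(5q-21)-q^2-3q+36\ge4(q-3)^2 ,
\]
a contradiction.

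Let $q\in\{3,4\}$, and let $P$ have multiplicity $m$. Each of the $q$ pseudolines missing $P$ meets the pseudolines through $P$ in at least $m-q+1$ double points, so $t_2\ge q(m-q+1)$. A vertex other than $P$ has multiplicity at most $q+1$, and at most one has multiplicity $q+1$. Hence $t_2-\sum_{i\ge5}(2i-9)t_i$ is at least $m+3=n$ for $q=3$, and at least $2m-4\ge n$ for $q=4$. So $D\le0$, a contradiction.

\medskip
In the remaining cases $n\ge3m-2$.

\medskip
{\it Case 2: $m\le5$.} By (\ref{D}), $n\ge7$. Put $\lambda=2,\frac72,\frac{30}7$ for $m\le3$, $m=4$, $m=5$ respectively. Add twice (\ref{D}) to (\ref{C}), and then use (\ref{D}) again:
\[
(n-6)(n+5)\le6\sigma+14t_4+30t_5\le\lambda(3\sigma+4t_4+7t_5)<4\lambda(n-6).
\]
So $n<4\lambda-5$. This contradicts $n\ge7$, $n\ge10$, $n\ge13$ respectively.

\medskip
{\it Case 3: $m=6$.} Here $n\ge16$, and (\ref{E}) gives $n\le26$. The combinations $7\cdot(\ref{C})-16\cdot(\ref{D})$ and $2\cdot(\ref{C})-3\cdot(\ref{D})$ give
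\begin{gather}
156\,t_6\ge(n-6)(7n-85)+30,\label{F}\\
R:=11t_5+54t_6-2(n-6)(n-9)=7D+15\delta+9\sigma .\notag
\end{gather}
Thus $R\ge7$. Also $R\ne22$, since $R=22$ forces $D=\delta=1$ and $\sigma=0$, contrary to Theorem \ref{th:local}.

The table shows the lower bound for $t_6$ from (\ref{F}), and the number of pseudolines that so many sixfold points require by Lemma \ref{lem:pack}.
\[
\begin{array}{c|ccccccccccc}
n&16&17&18&19&20&21&22&23&24&25&26\\\hline
t_6\ge&2&3&4&5&6&7&8&9&10&12&13\\
n'\ge&11&15&18&20&21&21&23&24&25&26&26
\end{array}
\]
Since $n'\le n$, only the following possibilities remain. In all but the last we use Lemma \ref{lem:pack} again.
\begin{itemize}
\item $n=16$, $t_6=2$. Then $R\ge7$ gives $t_5\ge4$. But two sixfold and four fivefold points require $32-15=17$ pseudolines.
\item $n=16$, $t_6=3$. At most one pseudoline misses the sixfold points. So $t_5=0$ and $R=22$.
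\item $n=17$, $t_6=3$. At most two pseudolines miss the sixfold points, and a fivefold point must lie on two such pseudolines. So $t_5\le1$ and $R<0$.
\item $n=18$, $t_6=4$. No pseudoline misses the sixfold points. So $t_5=0$ and $R=0$.
\item $n=21$, $t_6=7$. The first bound of Lemma \ref{lem:pack} is attained with $I=42$, so every pseudoline contains exactly two of the seven sixfold points. Any other vertex therefore has multiplicity at most $3$. Then (\ref{C}) reads $252=270+2D+6\delta$.
\item $n=26$, $t_6\ge13$. By (\ref{D}), $t_6=13$ and $t_5=0$. So $R=22$.
\end{itemize}
Each of these is a contradiction.

\medskip
{\it Case 4: $m\ge7$.} Now $n\ge19$, so Lemma \ref{lem:coef} and (\ref{master}) apply.

{\it Step 1.} Put
\[
\alpha=0.20532+4.48x,\qquad\beta=0.00418+4.99x,\qquad\gamma=0.5465+3.43x .
\]
By Lemma \ref{lem:coef} and (\ref{master}), $n\le\gamma t_2+3\alpha t_3+\sum_{i\ge4}g_it_i$. Substitute $t_2$ from (\ref{mel}) and $3t_3$ from (\ref{B}), and add $\beta$ times (\ref{C}). The result is
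\begin{equation}\label{G}
(\alpha-2\beta)D+(4\alpha-6\beta-\gamma)\delta+\sum_{i=4}^mc_it_i\le K,
\end{equation}
where
\begin{align*}
c_4&=4\alpha+6\beta-\gamma-g_4,\\
c_i&=(i^2+9i-54)\beta-4(i-6)\alpha-(i-3)\gamma-g_i\qquad(i\ge5),\\
K&=3\gamma+4\alpha(n-3)+\beta(n-3)(n-6)-n\\
&=0.00418n^2-0.21634n+4.2409-26.99/n+46.35/n^2 .
\end{align*}

{\it Step 2.} We bound the coefficients in (\ref{G}) from below. Since $x\le1/361$, the table in Lemma \ref{lem:coef} gives
\begin{gather*}
\alpha-2\beta=0.19696-5.5x>0.18,\qquad 4\alpha-6\beta-\gamma=0.2497-15.45x>0.18,\\
c_4\ge0.004+7x,\qquad c_5>0.18,\qquad c_6\ge0,\qquad c_7\ge\kappa:=0.186-52.3x>0 .
\end{gather*}
For $8\le i\le m$ write $z=i-6$. From (\ref{general}) and $8/\pi^2<0.81057$ we get
\[
c_i\ge0.1936z^2-0.007z-0.003-\big(i^4/8-3.99i^2-23.56i+151.65\big)x .
\]
If $i=8$, then $n\ge22$ and $c_8\ge0.757-220x\ge3\kappa$. If $i\ge9$, the bracket is at most $i^2(i^2-31)/8$. Moreover $i/n\le i/(3i-2)\le0.36$ and $i^2-31\le\frac{50}9z^2$. Hence $c_i\ge0.19z^2-0.09z^2\ge\kappa z^2/2$.

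Put
\[
N=D+\delta+t_5\ge1,\qquad T=t_7+3t_8+\frac12\sum_{i\ge9}(i-6)^2t_i\ge1 .
\]
The left side of (\ref{E}) is at most $28T$. So (\ref{G}) and (\ref{E}) imply
\begin{gather}
0.18N+(0.004+7x)t_4+\kappa T\le K,\label{up}\\
28T\ge(n-6)(n-27)+8N.\label{low}
\end{gather}

{\it Step 3.} Let $n\ge32$. By (\ref{up}) and (\ref{low}),
\[
0\ge0.18+\frac{\kappa\,(n^2-33n+170)}{28}-K\ge0.00246n^2-0.003n-4.8+\frac{88.6}n-\frac{364}{n^2}.
\]
The right side exceeds $0.03$ at $n=32$. For $n\ge32$ its derivative exceeds $0.157-0.003-0.087>0$. This is a contradiction.

{\it Step 4.} Let $19\le n\le31$. We have
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccccc}
n&19&20&21&22&23&24&25&26&27&28&29&30&31\\\hline
1000K<&348&353&362&374&391&413&440&473&511&556&607&665&729\\
1000\kappa>&41&55&67&77&87&95&102&108&114&119&123&127&131
\end{array}
\]
In every column (\ref{up}) gives $T<4.5$. Hence $m\le8$ and $T=t_7+3t_8\in\{1,2,3,4\}$. Note also that $n^2+3n$ is congruent to $0$, $1$, $4$ or $7$ modulo $9$.

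Suppose that $N\ge2$. Then (\ref{up}) excludes $n\le25$. It gives $T=1$ for $26\le n\le28$ and $T\le2$ for $29\le n\le31$. So (\ref{low}) excludes $n\ge28$. For $n=26,27$ we have $T=t_7=1$, and $N=2$ because $K<0.54$. Thus $\delta\in\{0,1\}$, and (\ref{A}) gives $n^2+3n\equiv3-4\delta\equiv3$ or $8\pmod9$, which is impossible.

Therefore $N=1$, that is, $D=1$ and $\delta=t_5=0$. By (\ref{A}), $n^2+3n\equiv1+t_7+4t_8\pmod 9$. The last number lies between $2$ and $6$, so it equals $4$. Hence $t_7=3$, $t_8=0$ and $n\in\{19,23,28\}$.
\begin{itemize}
\item For $n=19$, (\ref{C}) gives $t_4+6t_6=6$. Three sevenfold points and a sixfold point would require $21$ pseudolines by Lemma \ref{lem:pack}, so $t_4=6$. The left side of (\ref{up}) exceeds $0.18+6\cdot0.023+3\cdot0.041=0.441$.
\item For $n=23$, the left side of (\ref{up}) exceeds $0.18+3\cdot0.087=0.441$.
\item For $n=28$, (\ref{C}) gives $t_4+6t_6=63$, so $t_4\ge3$. The left side of (\ref{up}) exceeds $0.18+3\cdot0.012+3\cdot0.119=0.573$.
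\end{itemize}
In each case this is more than $K$. The contradiction completes the proof.
\end{proof}

\section{Lower bounds for the number of regions}\label{sec:reg}

\begin{theorem}\label{th:reg}
Consider an arrangement of $n$ pseudolines with largest multiplicity $m$, and let $M\ge\max\{m,6\}$. Then
\begin{align}
f&\ge\frac{(3M-8)(n^2-n)+8M^2-18M}{M^2+3M-14}&&\text{if } m\le n-3,\label{r1}\\
f&>\frac{\pi^2-8}{8(\pi-2)}\,n^2+0.87n-0.14(m+3)^2&&\text{if } n\ge19,\ 3m\le n+2,\label{r2}\\
f&>\frac{n^2}5&&\text{if } m\le0.72n.\label{r3}
\end{align}
\end{theorem}

Here $\frac{\pi^2-8}{8(\pi-2)}=0.2047\ldots$ The coefficient $\frac{m+2}{6m}$ of $n^2$ in (\ref{ap}) is smaller than that in (\ref{r1}) for $m=M=6,7,8$, and smaller than that in (\ref{r2}) for all $m\ge9$.

We follow Shnurnikov's method \cite{Sh12}. One bounds $i-1$ from below by a positive combination of $i(i-1)$ and the coefficient of $t_i$ in a linear inequality. Summation with weights $t_i$ then bounds $f-1$, by (\ref{count}).

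\begin{proof}[Proof of Theorem \ref{th:reg}]
{\it The first inequality.} Put
\[
\mu=\frac{3M-8}{M^2+3M-14},\qquad\nu=1-2\mu=\frac{(M-1)(M-2)}{M^2+3M-14}.
\]
Both numbers are positive. The convex function $\mu i(i-1)+\nu(7-2i)-(i-1)$ vanishes at $i=M$. At $i=3$ it equals $4\mu-1$, which is non-positive because $(M-3)(M-6)\ge0$. So it is non-positive for $3\le i\le M$. Together with $2\mu+\nu=1$ and Theorem \ref{th:local}, this gives $f-1\ge\mu n(n-1)+7\nu$, which is (\ref{r1}).

{\it The second inequality.} We have $a_i\le\frac8{\pi^2}(i-1)(i+\pi-2)$. For $i=2$ this is an equality. For $i\ge3$ it follows from (\ref{general}), since the right side is at least $\frac8{\pi^2}(i^2+2\pi-7)>\frac{8i^2}{\pi^2}-\frac23$. Also $i^2(i^2+8)\le i(i-1)(i+3)^2$ for $i\ge2$. Theorem \ref{th:sphere} with $s=2/n$ and Lemma \ref{lem:coef} now give
\[
n^2\le\frac8{\pi^2}\big(n(n-1)+(\pi-2)(f-1)\big)+E,\qquad E=\frac1{8n^2}\sum_i i(i-1)(i+3)^2t_i .
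\]
Solving for $f$, we get
\begin{equation}\label{withE}
f>\frac{\pi^2-8}{8(\pi-2)}\,n^2+0.87n-1.081E .
\end{equation}
By (\ref{count}), $E\le(m+3)^2/8$, and (\ref{r2}) follows.

{\it The third inequality.} If $m\ge0.28n$, then (\ref{arn}) gives $f>0.28\cdot0.72\,n^2>n^2/5$. Let $m<0.28n$. Then $n\ge8$ and $m\le n-3$. If $m\le6$, then (\ref{r1}) with $M=6$ gives $f\ge(n^2-n+18)/4>n^2/5$.

If $m\ge7$, then $n\ge26$ and (\ref{withE}) applies. By Lemma \ref{lem:pack}, at most nine vertices have multiplicity greater than $0.1n+4.5$, and their multiplicities add up to at most $n+36$. So the sum of $i(P)(i(P)-1)$ over these vertices is at most $0.28n(n+36)$. Therefore
\[
E\le\frac{(0.1n+7.5)^2}8+\frac{0.28n(n+36)}{8n^2}\big((0.28n+3)^2-(0.1n)^2\big)\le0.0037n^2+0.34n+10 .
\]
By (\ref{withE}), $f>0.2n^2+0.5n-11>n^2/5$.
\end{proof}

\paragraf{An application to Dirac's problem}

Han \cite{Han} deduced from (\ref{lan}) that every arrangement of $n$ straight lines has a line with more than $n/3$ vertices. Lund, Purdy and Smith \cite{LPS} constructed infinitely many arrangements of pseudolines in which no pseudoline has more than $4n/9$ vertices. Theorem \ref{th:reg} gives an explicit bound in the other direction.

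\begin{corollary}\label{cor}
If $m\le0.72n$, then $e>\frac3{10}n^2$ and $v>\frac1{10}n^2$. Every arrangement of $n$ pseudolines has a pseudoline with more than $\frac3{10}n$ vertices.
\end{corollary}

\begin{proof}
By (\ref{mel}), $e\ge\frac32f$ and $v=1+e-f>\frac12f$. So the first claim follows from (\ref{r3}). The average number of vertices on a pseudoline is $e/n$, which proves the second claim for $m\le0.72n$. For larger $m$, a pseudoline missing a vertex of multiplicity $m$ contains at least $m$ vertices.
\end{proof}

\begin{remark}
We have not proved Langer's inequality (\ref{lan}) for all pseudolines. Case 1 of Theorem \ref{th:hir} gives it for $n/3+1\le m\le2n/3$. For smaller $m$, Corollary \ref{cor} bounds $e/n^2$ from below by $\frac3{10}$, where (\ref{lan}) would give $\frac13$.
\end{remark}

\end{document}
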